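# Transmission through a noisy network at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** An open quantum graph with a randomly moving delta potential on one bond is a simple model of noise in resonant scattering. Waltner and Smilansky computed its mean transmission to second order in the coupling. Their expansion breaks down at narrow resonances, and they asked for a nonperturbative treatment. We give one for every graph, coupling strength and correlation time. The mean transmission is a convergent series of nonnegative terms, and flux is conserved even when the graph has infinitely many trapped modes. A resummed approximation to the coherent scattering matrix has an explicit error that is independent of the energy and of the resonance widths. For weak or fast noise we derive the line shape of a topological resonance, uniformly in the ratio of its natural and noise-induced widths. The loop graph is worked out in closed form.

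## 1. Introduction

Quantum graphs with leads are standard models of chaotic scattering [1,2]. A cycle of commensurate bonds can carry a bound state at positive energy. A small change of the lengths turns this state into a topological resonance, whose width can be arbitrarily small [3,4]. The width obeys a Fermi golden rule [5], which has been tested in microwave networks [6].

Waltner and Smilansky [7] studied how such resonances respond to a potential $\alpha\delta(x-X_t)$, where $X_t$ is an Ornstein–Uhlenbeck process. They obtained the mean current to order $\alpha^2$, treating the positions at different times as independent. Near a sharp resonance their expansion gives negative transmissions already at small $\alpha$, so they could not follow its expected broadening. They named a nonperturbative method as the main open problem. We know of no later solution; the work [8] on time-dependent graphs concerns prescribed changes of the bond lengths.

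Two groups of earlier results are close to ours. The first concerns a single level coupled to leads. Breit–Wigner formulas with a phenomenological inelastic width appear in [9], and exact noise averages are known for telegraph noise [10] and correlated dephasing [11]. There the single level is part of the model. On a graph the noise couples a resonance to infinitely many others, and the reduction has to be proved.

The second group concerns Euclidean space. Pillet [12] proved asymptotic completeness for Markovian short-range potentials. Cheremshantsev [13] treated potentials in Brownian motion, finding the mean scattering operator on the line and completeness in three dimensions. Beceanu and Soffer [14] obtained averaged Strichartz estimates. In those settings the free motion has no trapping. On a graph, the noise could conceivably carry a wave through trapped modes of ever higher energy, so that it never leaves.

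We exclude this possibility and obtain an exact formula for the transmission at any coupling. We then derive approximations whose errors stay bounded when a resonance becomes narrow. Several tools are borrowed:

- the stochastic Liouville equation [15,12];
- the Krylov–Veretennikov expansion [16];
- Feshbach's reduction [17];
- Enss's decomposition into incoming and outgoing waves [18].

The main new step is a bound on the transfer of probability to high energies that is uniform in the averaging time. It is modelled on the recurrence criterion for Dirichlet forms [19].

Section 2 defines the model. Section 3 states the results for general graphs, and section 4 applies them to the loop. The proofs are in section 5.

## 2. Preliminaries: A randomly moving scatterer on a graph

### 2.1 The model

We set $\hbar=2m=1$ and $E=k^2$. The graph $\mathcal G$ has finitely many bonds and $l\ge1$ leads, and lead $j$ is attached at the vertex $v_j$. At each vertex $v$ the wave function is continuous, and its outgoing derivatives sum to $\alpha_v\psi(v)$ with real $\alpha_v$. With $H=-d^2/dx^2$ we study

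$$i\partial_t\psi=H\psi+\alpha\,\delta(x-X_t)\psi,\qquad \alpha\in\mathbb R\setminus\{0\}.\tag{1}$$

The position $X_t$ is the stationary Ornstein–Uhlenbeck process with drift $-\theta(X-x_0)$, $\theta\ge0$, and diffusion constant $D=\sigma^2/2>0$. It is reflected at the ends of an interval $I$ of length $\ell$, which may be all or part of one bond. Reflection makes exact the assumption of [7] that the scatterer stays on its bond. The stationary density is the truncated Gaussian

$$\rho(x)\propto e^{-\theta(x-x_0)^2/\sigma^2}\ \text{ on } I,\qquad \rho=0\ \text{ elsewhere}.\tag{2}$$

The generator of the process is $-N$, where $N=-D\rho^{-1}\partial_y\rho\,\partial_y$ with Neumann conditions. Let $h_0=1,h_1,\dots$ be its real orthonormal eigenfunctions in $L^2(\rho)$, with eigenvalues $0=\lambda_0<\lambda_1<\dots$. At fixed $\rho$ the $\lambda_n$ are proportional to $D$, and *fast noise* means $D\to\infty$ at fixed $\rho$. We shall use the parameters

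$$\kappa=\alpha^2/D,\qquad \eta=|\alpha|\ell/D.\tag{3}$$

We define (1) as a limit of scatterers of finite width. Replace the potential by $V^\epsilon_{X_t}$, where $V^\epsilon_y(x)=\alpha\delta_\epsilon(x,y)$ on $I$ and zero elsewhere. Here $\delta_\epsilon\ge0$ is smooth on $I^2$, vanishes for $|x-y|>\epsilon$, and satisfies $\int_I\delta_\epsilon(x,y)\,dy=1$. An even bump folded back at the ends of $I$ is an example. The corresponding solutions are denoted by $\psi^\epsilon_t$.

An eigenfunction of $H$ that vanishes on $I$ is called *dark*. The scatterer does not affect it.

### 2.2 Noise average

Let $\mathcal K=L^2(I,\rho\,dy;L^2(\mathcal G))$ and $\nabla=\sqrt D\,\partial_y$. Let $\mathcal V$ be the space of $F\in\mathcal K$ with $\nabla F\in\mathcal K$. The conditional mean $F_t(x,y)=\mathbb E[\psi_t(x)\mid X_t=y]$ satisfies

$$i\partial_tF=AF,\qquad A=H+V-iN=\bar H+\tilde V-iN.\tag{4}$$

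Here $\bar H=H+\alpha\rho(x)$ is the *averaged Hamiltonian*, $\tilde V=V-\alpha\rho(x)$, and $V$ is the bounded form on $\mathcal V$ given by

$$\langle G,VF\rangle=\alpha\int_I\rho(x)\,G(x,x)^*F(x,x)\,dx .\tag{5}$$

Section 5.2 constructs the semigroup $P_t=e^{-itA}$. It obeys

$$\|P_tF\|^2+2\int_0^t\|\nabla P_sF\|^2ds=\|F\|^2.\tag{6}$$

The second term is the probability transferred from the coherent wave to the fluctuating one. We also need the functions

$$R(y)=\int_{x<y}\rho(x)\,dx,\qquad M_y(x)=\frac{\rho(x)}{\rho(y)}\big(R(y)-1_{y>x}\big).\tag{7}$$

## 3. Noise of arbitrary strength on graphs

### 3.1 General formalism

For each $E>0$ and each lead $i$, the equation $A\Phi_i=E\Phi_i$ has a solution with two properties. Its $y$-mean $\phi_i$ satisfies

$$\phi_i(x)=\delta_{ij}e^{-ikx}+S_{ji}(E)e^{ikx}\quad\text{on lead } j,\tag{8}$$

and $\Phi_i-\phi_i$ is square integrable. This solution is unique up to dark states. We call $S$ the coherent scattering matrix. In general it is not unitary.

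Let $H_0$ be the Dirichlet Laplacian on the leads, and let $1_j$ denote restriction to lead $j$. The mean outgoing wave produced by $F\in\mathcal K$ is

$$\Omega F=\operatorname*{w-lim}_{t\to\infty}\ e^{iH_0t}\,1_{\rm leads}\int_I(P_tF)(\cdot,y)\,\rho(y)\,dy.\tag{9}$$

Define nonnegative quadratic forms recursively by

$$Q_j^{(0)}[F]=\|1_j\Omega F\|^2,\qquad Q_j^{(n+1)}[F]=2\int_0^\infty Q_j^{(n)}[\nabla P_sF]\,ds.\tag{10}$$

They involve only the deterministic equation (4).

**Theorem 1.** *The following hold for every graph and all $\alpha\ne0$, $\sigma>0$, $\theta\ge0$.*

*(a) For each initial state in $L^2(\mathcal G)$, $\psi^\epsilon_t$ converges in mean square as $\epsilon\to0$. The limit $\psi_t$ is independent of the regularization, and its norm is conserved.*

*(b) Let $g$ be a normalized packet on lead $i$ with energy amplitude $a\in C_c^\infty(0,\infty)$, and take the incoming state $\psi_0=e^{iH_0\tau}g$. Then*

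$$\lim_{\tau\to\infty}\limsup_{t\to\infty}\Big|\mathbb E\|1_j\psi_t\|^2-\int|a(E)|^2\,T_{ji}(E)\,dE\Big|=0,$$

*where the ratio of mean outgoing to incoming flux is*

$$T_{ji}(E)=|S_{ji}(E)|^2+\frac1k\sum_{n=0}^\infty Q_j^{(n)}[\nabla\Phi_i(E)].\tag{11}$$

*(c) Flux is conserved: $\sum_jT_{ji}(E)=1$ for all $E>0$.*

*(d) $T_{ji}$ is real analytic in $E$. Let $E$ and the lengths of the other bonds vary over a compact set on which no dark state has energy $E$. Then $\partial_ET_{ji}$ is bounded on that set.*

The series (11) needs no small parameter. If $T^{[n]}_{ji}$ is its $n$-th partial sum, then

$$T^{[n]}_{ji}\le T_{ji}\le T^{[n]}_{ji}+\Big(1-\sum_{j'}T^{[n]}_{j'i}\Big),\tag{12}$$

and the bracket tends to zero. Part (d) says that, in the absence of dark states, any fixed nonzero noise removes the arbitrarily sharp structures from a bounded energy window.

### 3.2 Weak or fast noise

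Let $\bar S$ and $\bar\phi_j$ be the scattering matrix and scattering solutions of $\bar H$. Let $S_2(E)$ be the scattering matrix of $\bar H+\Sigma_2(E)$, where

$$\Sigma_2(E)=-\alpha^2\sum_{n\ge1}\rho h_n\,(\bar H-E-i\lambda_n)^{-1}\rho h_n .\tag{13}$$

This is Bourret's approximation [20]. It requires only the Green function of the static graph at complex energies.

**Theorem 2.** *For every graph, all $E>0$ and all noise parameters,*

$$\|S(E)-S_2(E)\|\le\frac{\eta}{2},\tag{14}$$

$$\sum_j\big|T_{ji}(E)-|\bar S_{ji}(E)|^2\big|\le\frac{2\kappa}{k}\sum_j\int_I|\bar\phi_j|^2dx .\tag{15}$$

The bound (14) involves neither the energy nor the widths or spacings of the resonances. By (15), fast noise acts as the static potential $\alpha\rho$ to all orders in $\alpha$, with an error $O(1/D)$.

This identifies the regime treated in [7]. Taking positions at different times to be independent replaces the moving potential by $\alpha\rho$ in every term of the Born series. On a line, for example,

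$$|\bar S_{21}|^2=1-\frac{\alpha^2}{4k^2}\Big|\int\rho\,e^{2ikx}dx\Big|^2+O(\alpha^3).$$

For a Gaussian of variance $\sigma^2/2\theta$ the squared integral is $e^{-2\sigma^2k^2/\theta}$, the factor found there.

### 3.3 Narrow resonances

The right side of (15) is large at a narrow resonance, which needs a separate analysis. Fix the noisy bond, $\rho$ and a number $D_0>0$. Let $p$ collect $\alpha$ and the lengths of the other bonds.

Suppose that at $p=p_*$ the operator $\bar H$ has a simple eigenvalue $E_*=k_*^2>0$. Assume that its real normalized eigenfunction $u$ does not vanish identically on $I$. The coupling $\alpha_*$ at $p_*$ may have any real value, including zero. Write $S_*$ for $\bar S$ at $(p_*,E_*)$.

For $p$ near $p_*$ the eigenvalue continues to a resonance $z=E_0-i\Gamma_0/2$ of $\bar H$, with $\Gamma_0\ge0$. Using (13) at the parameter $p$, define

$$\Delta-\frac i2\Gamma_1=\langle u,\Sigma_2(E_*)u\rangle,\qquad E_r=E_0+\Delta,\qquad \Gamma=\Gamma_0+\Gamma_1.\tag{16}$$

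**Theorem 3.** *Let $D\ge D_0$, and let $\xi=|p-p_*|+|E-E_*|+\sqrt\kappa$ be sufficiently small. Then $c\kappa\le\Gamma_1\le2\kappa$ with $c>0$, and*

$$T_{ji}(E)=\Big|(S_*)_{ji}-\frac{i\gamma_j\gamma_i}{E-E_r+i\Gamma/2}\Big|^2+q_j\,\frac{|\gamma_i|^2\,\Gamma_1}{(E-E_r)^2+\Gamma^2/4}+O(\xi).\tag{17}$$

*The $\gamma_j$ are the decay amplitudes of the static resonance, with $\sum_j|\gamma_j|^2=\Gamma_0$. The $q_j$ form a probability vector independent of $i$ and $E$. If there are two leads, exchanged by a reflection that preserves the graph and $\rho$, then $q_1=q_2=1/2$. The constants are independent of $p$, $E$ and $D$. As $D\to\infty$,*

$$\frac{\Gamma_1}{2\kappa}\to\iint M_y(x)^2\,u(x)^2\rho(y)\,dx\,dy .\tag{18}$$

The ratio $\Gamma_1/\Gamma_0$ is unrestricted. The theorem covers weak coupling at a fixed correlation time ($\alpha_*=0$) and fast noise at finite coupling ($\alpha_*\ne0$).

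## 4. Illustration: Scattering from a noisy loop

The loop of [7] has two vertices with $\alpha_v=0$, each carrying one lead. They are joined by the noisy bond, of length $\hat L$, and a second bond of length $L$. This graph has no dark states, so Theorem 1(d) applies for all lengths.

Take $\rho$ symmetric about the middle of the noisy bond. Let $\hat E$ be a Dirichlet eigenvalue of $-d^2/dx^2+\alpha\rho$ on that bond, with real normalized eigenfunction $\hat f$. Let $E_L=(m\pi/L)^2$, $m\in\mathbb N$, be a Dirichlet eigenvalue of the other bond whose eigenfunction has the same parity. A simple embedded eigenvalue occurs when $\hat E=E_L$, and we choose $p_*$ to be such a point.

Put $\hat r=2\hat f'(0)^2$ and $r=4E_L/L$, with $x=0$ at a vertex. The static width has the golden-rule form familiar from [4,5]:

$$\Gamma_0=\frac{2k_*\,r\hat r}{(r+\hat r)^3}\,(\hat E-E_L)^2\,(1+O(\xi)).\tag{19}$$

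Let $e^{i\varphi}$ be the eigenvalue of $S_*$ in the parity sector opposite to that of $u$. The mean transmission, including its incoherent part, is

$$T_{21}(E)=\cos^2\frac\varphi2-\frac{\Gamma_0}{2}\,\frac{(E-E_r)\sin\varphi+\frac\Gamma2\cos\varphi}{(E-E_r)^2+\Gamma^2/4}+O(\xi).\tag{20}$$

The leading term has width $\Gamma$, and its maximum and minimum differ by $\Gamma_0/\Gamma$. Its minimum is $(\Gamma_1/\Gamma)\cos^2(\varphi/2)$, which replaces the transmission zero of the static loop.

At weak coupling $\varphi=0$, and

$$T_{21}(E)=\frac{(E-E_r)^2+\Gamma_1\Gamma/4}{(E-E_r)^2+\Gamma^2/4}+O(\xi).\tag{21}$$

The dip broadens and fills in, while its area keeps the value $\pi\Gamma_0/2$ that it has for $\bar H$. It is half filled at $\Gamma_1=\Gamma_0$ and disappears for $\Gamma_1\gg\Gamma_0$. This crossover was out of reach of the expansion in [7].

As a fully explicit case, take $L$ close to $\hat L$, small $\alpha$, and a scatterer diffusing freely over its whole bond, so that $\theta=0$ and $\rho=1/\hat L$. Then $k_*=m\pi/\hat L$, and to leading order

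$$\Gamma_0\simeq\frac{\hat L}{16k_*}\Big(\frac\alpha{\hat L}+\frac{m^2\pi^2}{\hat L^2}-\frac{m^2\pi^2}{L^2}\Big)^2,\qquad
\Gamma_1\simeq\frac{\alpha^2}{D}\Big(\frac16-\frac1{2\pi^2m^2}\Big).\tag{22}$$

The second formula is the limit of fast noise.

## 5. Details of the derivations

### 5.1 The coherent wave and the proof of Theorem 2

**Bounds on the fluctuating potential.** For $f\in H^1(I)$, integration by parts gives

$$\rho(x)\Big(f(x)-\int f\rho\Big)=\int M_y(x)f'(y)\rho(y)\,dy.\tag{23}$$

Since $\rho$ is log-concave, $R/\rho$ increases and $(1-R)/\rho$ decreases. Hence $|M|\le1$.

If $\int f\rho=0$, then (23) and the Cauchy–Schwarz inequality give

$$|f(x')|^2\le\|f'\|^2_{L^2(\rho)}\int_I\frac{(R(y)-1_{y>x'})^2}{\rho(y)}\,dy .$$

Multiply by $\rho(x)$, and either set $x'=x$ or average over $x'$ with weight $\rho$. In the second case the numerator becomes $R(1-R)$. In both cases the integrand is at most $|M_y(x)|\le1$. So, on functions of zero $y$-mean, $\tilde V/\alpha$ is the difference of two nonnegative forms, each bounded by $\ell\|\partial_yF\|^2$.

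For $F,G$ of zero $y$-mean and $\phi$ independent of $y$, we conclude that

$$|\langle\phi,\tilde VF\rangle|\le\sqrt\kappa\,\|\phi\|_{L^2(I)}\|\nabla F\|,\qquad |\langle G,\tilde VF\rangle|\le\eta\,\|\nabla G\|\,\|\nabla F\|.\tag{24}$$

The first bound follows directly from (23). The form $\tilde V$ vanishes between two functions independent of $y$.

**Elimination of the noise variable.** Let $\mathcal W=\mathcal V\cap L^2(\rho;H^1(\mathcal G))$, where $H^1$ includes continuity at the vertices. For $F\in\mathcal W$ of zero $y$-mean,

$$-\operatorname{Im}\langle F,(A-E)F\rangle=\|\nabla F\|^2\ge\lambda_1\|F\|^2 .$$

The real part is at least $\frac12\|\partial_xF\|^2-C\|\nabla F\|^2$. By the Lax–Milgram theorem, each $\phi\in L^2(I)$ determines a unique $\Xi\phi\in\mathcal W$ of zero mean with

$$\langle G,(A-E)\Xi\phi\rangle=-\langle G,\tilde V\phi\rangle\quad\text{for all } G\in\mathcal W\text{ of zero mean}.\tag{25}$$

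Define $\Sigma(E)$ on $L^2(I)$ by $\langle f,\Sigma\phi\rangle=\langle f,\tilde V\Xi\phi\rangle$. By (25) it is symmetric for the bilinear pairing $(f,g)=\langle f^*,g\rangle$. Taking $G=\Xi\phi$ and using (24) gives

$$\operatorname{Im}\langle\phi,\Sigma\phi\rangle=-\|\nabla\Xi\phi\|^2,\qquad\|\nabla\Xi\|\le\sqrt\kappa,\qquad\|\Sigma\|\le\kappa.\tag{26}$$

If $\tilde V$ is dropped on the left of (25), the solution is

$$\Xi_2\phi=-\alpha\sum_{n\ge1}h_n(y)\,(\bar H-E-i\lambda_n)^{-1}\rho h_n\phi .$$

This gives (13), and (26) holds for $\Xi_2$ and $\Sigma_2$ too. Subtract the two equations, test with the difference of their solutions and take imaginary parts. The result is

$$\|\nabla(\Xi(E)-\Xi_2(E'))\|\le\sqrt\kappa\,\big(\eta+|E-E'|/\lambda_1\big).\tag{27}$$

By (24), $\|\Sigma(E)-\Sigma_2(E')\|$ is at most $\sqrt\kappa$ times this bound.

**The scattering problem.** The function $\Phi=\phi+\Xi\phi$ solves $A\Phi=E\Phi$ exactly when $(\bar H+\Sigma-E)\phi=0$. On the compact part $\mathcal G_c$ of the graph, put

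$$\mathfrak a(f,\phi)=\int_{\mathcal G_c}\big(f'\phi'+(\alpha\rho-E)f\phi\big)+\sum_v\alpha_vf(v)\phi(v)-ik\sum_jf(v_j)\phi(v_j)+(f,\Sigma\phi).$$

With the condition (8), the problem becomes

$$\mathfrak a(f,\phi_i)=-2ikf(v_i)\ \text{ for all } f\in H^1(\mathcal G_c),\qquad S_{ji}=\phi_i(v_j)-\delta_{ij}.\tag{28}$$

It is Fredholm of index zero, since all terms other than $\int f'\phi'$ are compact.

For a homogeneous solution, $\operatorname{Im}\mathfrak a(\phi^*,\phi)=0$ forces $\phi(v_j)=0$ and $\Xi\phi=0$. Then (25) gives $\rho h_n\phi=0$ for all $n\ge1$, so $\phi$ is dark. Dark states of positive energy vanish on the leads. Their span decouples in $\mathfrak a$, and the right side of (28) vanishes on it. On the orthogonal complement, (28) therefore has a unique solution, analytic in $E$.

For incoming amplitudes $w\in\mathbb C^l$, the imaginary part of (28) gives

$$\Big\|\sum_iw_i\nabla\Phi_i\Big\|^2=k\big(|w|^2-|Sw|^2\big).\tag{29}$$

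The same statements hold with $\Sigma_2$ in place of $\Sigma$.

**Proof of Theorem 2.** Write (28) for two symmetric operators $\Sigma$ and $\Sigma'$, and test each equation with the solution of the other. This shows that the scattering matrices are symmetric and that

$$2ik\,(S_{ji}-S'_{ji})=(\phi'_j,(\Sigma-\Sigma')\phi_i).\tag{30}$$

For $\Sigma'=\Sigma_2$, equation (25) and its analogue for $\Xi_2$ turn the right side into $(\Xi_2\phi'_j,\tilde V\Xi\phi_i)$. For any two unit vectors of incoming amplitudes, (24) and (29) bound this by $\eta k$. That proves (14).

Now take $\Sigma'=0$. Put $J=1-|Se_i|^2$ and $\mu^2=(\kappa/k)\sum_j\|\bar\phi_j\|^2_{L^2(I)}$. Equations (24), (29) and (30) give $2|(S-\bar S)e_i|\le\mu\sqrt J$. Since $\bar S$ is unitary,

$$J\le\sum_j\big||S_{ji}|^2-|\bar S_{ji}|^2\big|\le2|(S-\bar S)e_i|\le\mu\sqrt J .$$

Thus both $J$ and the sum are at most $\mu^2$. By Theorem 1(c), proved below, the incoherent terms in (11) sum over $j$ to $J$. This proves (15). ∎

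### 5.2 Existence of the dynamics

**Moment equations.** The stationary process is reversible. We may therefore construct it from its stochastic equation run toward decreasing times, driven by a Brownian motion $B$. All stochastic integrals below are Itô integrals in that direction.

Two solutions driven by the same $B$ keep their order. They merge at the latest when the lower one reaches the upper end of $I$. Consequently $X_s$ is a function of the increments of $B$ on $[s,\infty)$.

Let $U^\epsilon(t,s)$ be the unitary propagator and set $\mathcal U^\epsilon_{t,s}F=U^\epsilon(t,s)F(\cdot,X_s)$. This maps $\mathcal K$ isometrically into the square-integrable random wave functions. Let $P_t^\epsilon$ be the semigroup of (4) with the bounded potential $V^\epsilon$.

Apply Itô's formula to $s\mapsto\mathcal U^\epsilon_{t,s}P^\epsilon_sF$, with $s$ decreasing from $t$ to $0$. The drift vanishes by (4), and the reflection term vanishes by the Neumann condition. We obtain

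$$\mathcal U^\epsilon_{t,0}F=(P^\epsilon_tF)(\cdot,X_t)+\sqrt2\int_0^t\mathcal U^\epsilon_{t,s}\nabla P^\epsilon_sF\,dB_s .\tag{31}$$

For $F$ in the domains of $H$ and $N$, the calculation is justified by truncating the expansion of $P^\epsilon_sF$ in the $h_n$. The energy identity (6) for $P_t^\epsilon$ extends the result to all $F$. Conditioning on $X_t$ gives the regularized form of (4).

For a normalized deterministic initial state $\psi$, put

$$W^{\epsilon\epsilon'}_t(y)=\mathbb E\big[\,|\psi^\epsilon_t\rangle\langle\psi^{\epsilon'}_t|\ \big|\ X_t=y\big].$$

The same argument, applied to the tensor product, gives

$$\partial_tW=-i(H+V^\epsilon_y)W+iW(H+V^{\epsilon'}_y)-NW.\tag{32}$$

This holds in $\mathcal K_2=L^2(\rho;{\rm HS})$, where HS denotes the Hilbert–Schmidt operators. The solution obeys the analogue of (6).

Functions in $H^1(I)$ are Hölder continuous with exponent $1/2$. Hence

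$$|\langle G,(V^\epsilon-V)F\rangle|\le C\sqrt\epsilon\,\|G\|_{\mathcal V}\|F\|_{\mathcal V}.$$

For $G=(P^\epsilon_t-P_t^{\epsilon'})F$ it follows that

$$\tfrac12\partial_t\|G\|^2+\|\nabla G\|^2\le C(\sqrt\epsilon+\sqrt{\epsilon'})\,\|G\|_{\mathcal V}\|P^{\epsilon'}_tF\|_{\mathcal V}.\tag{33}$$

By (6), the time integral of the right side tends to zero on bounded intervals. Thus $P_t^\epsilon F$ converges in $C([0,t_0];\mathcal K)\cap L^2(0,t_0;\mathcal V)$. The limit defines $P_t$. The same comparison shows that every weak solution of (4) that is $C^1$ with values in $\mathcal W$ evolves by $P_t$.

The estimate applies equally to kernels $W(x,x',y)$. So $W^{\epsilon\epsilon'}$ and $\nabla W^{\epsilon\epsilon'}$ converge in the corresponding norms as $\epsilon,\epsilon'\to0$. Call the limits $W$ and $\nabla W$.

**A balance identity.** Let $Z$ be bounded and self-adjoint, with $1_IZ\in{\rm HS}$ and with $Z'=i[\bar H,Z]$ bounded. Set

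$$\|Z\|_\sharp^2=\int_I\|[M_y,Z]\|^2_{\rm HS}\,\rho(y)\,dy,\qquad \langle Z\rangle_t=\mathbb E\langle\psi^{\epsilon'}_t,Z\psi^\epsilon_t\rangle .$$

With $\tilde V^\epsilon=V^\epsilon-\alpha\rho$, the Schrödinger equation gives

$$\partial_t\langle Z\rangle_t=\langle Z'\rangle_t+i\int\operatorname{Tr}\big[(\tilde V_y^{\epsilon'}Z-Z\tilde V^\epsilon_y)W_t^{\epsilon\epsilon'}(y)\big]\rho(y)\,dy .$$

Only the Hilbert–Schmidt kernels $1_IZ$ and $Z1_I$ enter the last term. By the convergence just proved and (23),

$$\langle Z\rangle_t-\langle Z\rangle_0-\int_0^t\langle Z'\rangle_s\,ds\ \longrightarrow\ i\alpha\int_0^t\!\!\int\operatorname{Tr}\big([M_y,Z]\,\partial_yW_s\big)\rho\,dy\,ds.\tag{34}$$

**Lemma (energy cutoffs).** *There are functions $0\le\chi_n\le1$ on the spectrum of $\bar H$, each tending to zero at infinity, such that $1_I\chi_n(\bar H)\in{\rm HS}$, $\chi_n(\bar H)\to1$ strongly, and $\|\chi_n(\bar H)\|_\sharp\to0$.*

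*Proof.* Let $Z_K=K(\bar H-\inf\operatorname{spec}\bar H+K)^{-1}$. It maps $L^2(\mathcal G)$ boundedly into $L^\infty(I)$, so $1_IZ_K\in{\rm HS}$.

For an interval $I'\subset I$, the range of $1_{I'}Z_K(1-1_{I'})$ consists of solutions of one second-order homogeneous differential equation on $I'$. This operator has rank at most two and norm at most one. Therefore $\|[1_{I'},Z_K]\|_{\rm HS}\le2$.

The functions $M_y$ have uniformly bounded variation. They are thus superpositions of such indicators with uniformly bounded total weight, and $y\mapsto[M_y,Z_K]$ is bounded in $\mathcal K_2$ uniformly in $K$. It tends weakly to zero, because $Z_K\to1$ strongly. By Mazur's lemma, suitable finite convex combinations with $K\ge n$ tend to zero in norm. The same combinations of the $Z_K$ define $\chi_n(\bar H)$. ∎

**Proof of Theorem 1(a).** Take $Z=\chi_n(\bar H)$, so that $Z'=0$. The limit in (34) does not depend on how $\epsilon$ and $\epsilon'$ tend to zero. Hence

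$$\mathbb E\|Z^{1/2}(\psi^\epsilon_t-\psi_t^{\epsilon'})\|^2\to0 .$$

Since $\int_0^\infty\|\nabla W_s\|^2ds\le1/2$, equation (34) also gives

$$\limsup_{\epsilon\to0}\mathbb E\langle\psi^\epsilon_t,(1-Z)\psi^\epsilon_t\rangle\le\langle\psi,(1-Z)\psi\rangle+\sqrt{\kappa t}\,\|Z\|_\sharp .$$

The right side tends to zero as $n\to\infty$. Thus $\psi_t^\epsilon$ is Cauchy in mean square, locally uniformly in $t$. The two widths may belong to different regularizations, so the limit is unique. ∎

By density of finite sums $\sum h_n(y)\psi_n(x)$, the isometries $\mathcal U^\epsilon_{t,s}$ converge strongly on $\mathcal K$. Equations (31) and (34) therefore hold as identities for the limit dynamics.

### 5.3 Escape from the graph

Let $g$ be a packet on the leads with energy amplitude in $C_c^\infty(0,\infty)$, and write $g(s)=e^{-iH_0s}g$. Near the vertices, $g(s)$ and its derivatives decay faster than any power of $|s|$. Multiplied by a smooth cutoff that vanishes near the vertices, it solves the regularized equation up to a rapidly decaying error. That error is independent of $\epsilon$ and of the noise.

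Integrating the error and letting $\epsilon\to0$ gives, almost surely,

$$|\langle g(s),\psi_t\rangle-\langle g(s+s'),\psi_{t+s'}\rangle|\le C_g(1+|s|)^{-2}\|\psi_0\|\tag{35}$$

whenever $ss'\ge0$, $t\ge0$ and $t+s'\ge0$. Hence $e^{iH_0t}1_{\rm leads}\,\mathcal U_{t,s}F$ has a weak limit $\mathcal O_sF$ as $t\to\infty$, in the space of square-integrable random waves. Write $\mathcal O=\mathcal O_0$.

**Proposition.** *If $\psi$ lies in the absolutely continuous subspace of $\bar H$, then $\mathbb E\|\mathcal O\psi\|^2=\|\psi\|^2$. Consequently $\psi_t-e^{-iH_0t}\mathcal O\psi\to0$ in mean square.*

*Proof.* By density we may assume that $\psi$ is normalized and that its spectral density is bounded and compactly supported. For $\nu>0$ put

$$w_\nu=\int_0^\infty e^{-\nu t}W_t\,dt,\qquad \mathcal A_\nu(Z)=\nu\int_0^\infty e^{-\nu t}\,\mathbb E\langle\psi_t,Z\psi_t\rangle\,dt .$$

The Laplace transform of (34) gives

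$$\big|\mathcal A_\nu(Z)-\langle\psi,Z\psi\rangle-\nu^{-1}\mathcal A_\nu(Z')\big|\le\sqrt\kappa\,\|Z\|_\sharp\,\|\nabla w_\nu\|.\tag{36}$$

*Step 1: $\nabla w_\nu$ is bounded.* Pair the Laplace transform of (32), at $\epsilon'=\epsilon$, with its solution. Taking real parts and letting $\epsilon\to0$ gives

$$\|\nabla w_\nu\|^2\le\nu^{-1}\mathcal A_\nu(|\psi\rangle\langle\psi|).$$

Now take $Z=\int_0^\infty e^{i\bar Ht}|\psi\rangle\langle\psi|e^{-i\bar Ht}dt$. This nonnegative operator is bounded, by Plancherel's theorem and the bound on the spectral density. Its range has bounded energy, so $1_IZ\in{\rm HS}$. Also $Z'=-|\psi\rangle\langle\psi|$. From (36),

$$\|\nabla w_\nu\|^2\le\|Z\|+\sqrt\kappa\,\|Z\|_\sharp\|\nabla w_\nu\| .$$

Therefore $\sup_\nu\|\nabla w_\nu\|<\infty$.

*Step 2: local decay.* This step follows the idea of [12]. The family $\nu w_\nu$ is bounded in $\mathcal K_2$, and its gradient tends to zero as $\nu\to0$. Any weak limit point $w$ is thus a nonnegative Hilbert–Schmidt operator independent of $y$.

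Test the Laplace-transformed equation with $h(y)|f\rangle\langle f'|$, where $h\in C^1(I)$ and $f,f'$ lie in the domain of $H$. Multiply by $\nu$ and pass to the limit. With $\bar h=\int h\rho$, this gives

$$\bar h\,[\bar H,w]+\alpha\,[\rho(h-\bar h),w]=0 .$$

Choose first $h=1$, and then $h=(y-y_c)/\rho$, where $y_c$ is the midpoint of $I$. We find that $w$ commutes with $\bar H$ and with multiplication by $(x-y_c)1_I$.

Each eigenspace of $w$ with nonzero eigenvalue is finite dimensional and invariant under both operators. All eigenvectors of the second operator vanish on $I$, so the eigenspace is spanned by dark states. But $\psi_t$ is orthogonal to those states, and hence $w=0$. It follows that $\mathcal A_\nu(Z)\to0$ for every compact $Z$.

*Step 3: no loss to infinite or zero energy.* By Step 1, (36) and the lemma, $\mathcal A_\nu(1-\chi_n(\bar H))\to0$ as $n\to\infty$, uniformly in $\nu$. Each $\chi_n$ vanishes at infinity, so the weight of sufficiently high energies is uniformly small.

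For $Z=1_{(0,e)}(\bar H)$ we have $\|Z\|_\sharp\le2\|1_IZ\|_{\rm HS}\to0$ as $e\to0$. By (36), the weight of $(0,e)$ is uniformly small too. The projection $1_{(-\infty,0]}(\bar H)$ has finite rank and is covered by Step 2.

Thus, for any $\beta>0$, there is $f\in C_c^\infty(0,\infty)$ with $0\le f\le1$ and $\liminf_{\nu\to0}\mathcal A_\nu(f(\bar H)^2)\ge1-\beta$. Extend functions of $H_0$ by zero on the bonds. The resolvents of $\bar H$ and $H_0$ then differ by a compact operator, and so do $f(\bar H)^2$ and $f(H_0)^2$. Therefore

$$\liminf_{\nu\to0}\mathcal A_\nu(f(H_0)^2)\ge1-\beta.\tag{37}$$

*Step 4: the remaining wave is outgoing.* Let $g_j$ be the packet on lead $j$ with amplitude $f/\sqrt{2\pi}$. Plancherel's theorem gives

$$f(H_0)^2=\sum_j\int_{\mathbb R}|g_j(s)\rangle\langle g_j(s)|\,ds .$$

For $s>s_0$ apply (35) with $s'\to\infty$. For $s<-s_0$ apply it with $s'=-t$. This yields

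$$\mathbb E\langle\psi_t,f(H_0)^2\psi_t\rangle\le\mathbb E\|\mathcal O\psi\|^2+\sum_j\int_{-\infty}^{-t}|\langle g_j(s),\psi\rangle|^2ds+\sum_j\int_{-s_0}^{s_0}\mathbb E|\langle g_j(s),\psi_t\rangle|^2ds+\frac C{s_0}.$$

The second term tends to zero as $t\to\infty$. The third is the expectation of a compact operator, so its time average vanishes by Step 2. Using (37), and letting $s_0\to\infty$ and then $\beta\to0$, gives $\mathbb E\|\mathcal O\psi\|^2\ge1$. Weak convergence without loss of norm is strong convergence, which completes the proof. ∎

### 5.4 The series for the transmission

Put $Q_j[F]=\mathbb E\|1_j\mathcal OF\|^2$, so that $\sum_jQ_j[F]\le\|F\|^2$. Apply $e^{iH_0t}1_{\rm leads}$ to the limit form of (31) and let $t\to\infty$.

The integrands converge weakly, and the Itô integral is a bounded linear map. The first term on the right depends only on increments of $B$ after time $t$, so its weak limit is deterministic by the zero–one law. Taking expectations identifies that limit as (9). Hence

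$$\mathcal OF=\Omega F+\sqrt2\int_0^\infty\mathcal O_s\nabla P_sF\,dB_s.\tag{38}$$

By stationarity, $\mathcal O_sG$ equals $e^{iH_0s}\mathcal OG$ evaluated on the shifted noise.

Every square-integrable functional of $B$ is an orthogonal sum of multiple Wiener integrals [21]. The component of order $n+1$ of an Itô integral is the integral of the component of order $n$ of its integrand. By (38) and induction, the component of order $n$ of $1_j\mathcal OF$ has squared norm $Q_j^{(n)}[F]$. Therefore

$$Q_j[F]=\sum_{n\ge0}Q^{(n)}_j[F]=\|1_j\Omega F\|^2+2\int_0^\infty Q_j[\nabla P_sF]\,ds.\tag{39}$$

**Proof of Theorem 1(b)–(d).** Consider the packet

$$F_t=\int a(E)\,e^{-iEt}\,\Phi_i(E)\,\frac{dE}{\sqrt{4\pi k}} .$$

It is a weak solution of (4), smooth in time with values in $\mathcal W$, so $P_sF_t=F_{t+s}$. As $|t|\to\infty$, its part on the bonds and its part of zero $y$-mean tend to zero by the Riemann–Lebesgue lemma. By (8), it approaches the incoming packet $g(t)$ as $t\to-\infty$. As $t\to+\infty$ it approaches outgoing packets of squared norms $\int|aS_{ji}|^2dE$.

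Equation (39) and Plancherel's theorem now give

$$Q_j[F_{-\tau}]=\int|aS_{ji}|^2dE+2\int_{-\tau}^\infty Q_j[\nabla F_s]\,ds\ \longrightarrow\ \int|a|^2\Big(|S_{ji}|^2+\frac1kQ_j[\nabla\Phi_i]\Big)dE .$$

The bracket is (11). The static wave operators exist, by the estimate that gave (35). So the distance of $g(-\tau)$ from the absolutely continuous subspace of $\bar H$ tends to zero. The proposition then gives (b), together with $\int|a|^2\sum_jT_{ji}\,dE=1$ for every $a$.

The forms $Q_j$ have norm at most one and do not depend on $E$, while $S$ and $\nabla\Phi_i$ are analytic. Thus $T_{ji}$ is real analytic, and (c) follows at every energy.

Finally, rescale the other bonds to fixed lengths. Problems (25) and (28) then depend analytically on the original lengths and on $E$. In the absence of dark states both are invertible. Hence $S$, $\nabla\Phi_i$ and their $E$-derivatives are bounded on compact parameter sets, which proves (d). ∎

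### 5.5 Proof of Theorem 3

**The noise width.** By (26),

$$\Gamma_1=2\|\nabla\Xi_2(E_*)u\|^2=2\alpha^2\sum_{n\ge1}\lambda_n\|(\bar H-E_*-i\lambda_n)^{-1}\rho h_nu\|^2\le2\kappa.\tag{40}$$

Choose a smooth $f$ supported inside $I$ with $\langle f,\rho h_1u\rangle\neq0$. For $D\ge D_0$ the norm in the first term of the sum is at least

$$\frac{|\langle f,\rho h_1u\rangle|}{\|(\bar H-E_*+i\lambda_1)f\|}\ge \frac{c'}{\lambda_1}.$$

Hence $\Gamma_1\ge c\kappa$.

As $D\to\infty$, dominated convergence in (40) gives $\Gamma_1/2\kappa\to\sum_n(D/\lambda_n)\|\rho h_nu\|^2$. The functions $\sqrt{D/\lambda_n}\,h_n'$, $n\ge1$, form an orthonormal basis of $L^2(\rho)$. Equation (23) and Parseval's identity turn the sum into (18).

**Reduction to one mode.** Rescale the bonds to their lengths at $p_*$. Let $\mathfrak a_0$ be $\mathfrak a$ without $\Sigma$; it is analytic in $p$ and $E$. At $(p_*,E_*)$ its kernel is spanned by $u$, because homogeneous solutions vanish at the $v_j$ and extend to eigenfunctions.

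By symmetry and the Fredholm property, $\mathfrak a_0$ is then invertible on

$$\mathcal Y=\Big\{f\in H^1(\mathcal G_c):\int uf=0\Big\}.$$

For small $\xi$, both $\mathfrak a_0$ and $\mathfrak a$ have uniformly bounded inverses on $\mathcal Y$.

Let $\tilde u\in u+\mathcal Y$ satisfy $\mathfrak a(f,\tilde u)=0$ for all $f\in\mathcal Y$. Put $d=\mathfrak a(\tilde u,\tilde u)$ and $b_j=\tilde u(v_j)$. If $\phi_i^{\mathcal Y}$ solves (28) within $\mathcal Y$, then

$$\phi_i=\phi_i^{\mathcal Y}-\frac{2ikb_i}{d}\,\tilde u,\qquad S=S_*+O(\xi)-\frac{2ik}{d}\,bb^T.\tag{41}$$

Here $\phi_i^{\mathcal Y}$ is bounded. At $(p_*,E_*)$ and $\Sigma=0$ it solves the full problem, which explains the term $S_*$.

Let a subscript $0$ denote the same objects for $\mathfrak a_0$. Then $\tilde u_0=u+O(\xi)$ and $\tilde u-\tilde u_0=O(\kappa)$. Since $\eta=\ell\sqrt{\kappa/D}=O(\xi)$, equation (27) gives

$$d=d_0+(\tilde u_0,\Sigma\tilde u)=d_0+\Delta-\tfrac i2\Gamma_1+O(\kappa\xi).\tag{42}$$

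At $(p_*,E_*)$ we have $d_0=0$ and $\partial_Ed_0=-1$, since $u(v_j)=0$. Thus $d_0$ has a single nearby zero, the resonance $z$, and $d_0=(z-E)(1+O(\xi))$.

At $E=z$, the imaginary part of $\mathfrak a_0(\tilde u_0^*,\tilde u_0)=0$ reads

$$\tfrac12\Gamma_0\|\tilde u_0\|^2=\operatorname{Re}\sqrt z\ |b_0(z)|^2 .$$

Define $\gamma$ as $i\sqrt{2k_*}\,b_0(z)$, multiplied by the positive factor $1+O(|p-p_*|)$ that makes $|\gamma|^2=\Gamma_0$. Note that $|\gamma|=O(\xi)$.

**Uniformity.** Let $\Lambda=E-E_r+i\Gamma/2$. The bounds $\Gamma_1\ge c\kappa$ and $|\Delta-i\Gamma_1/2|\le\kappa$ imply

$$|\gamma|^2+\kappa+|E-z|\le C|\Lambda|,\qquad |\Lambda|\le C\xi.\tag{43}$$

Consequently

$$d=-\Lambda(1+O(\xi)),\qquad i\sqrt{2k}\,b=\gamma\,(1+O(\xi))+O(|\Lambda|).$$

Insert these in (41), and use (26), (27) and $\sqrt\kappa\,|\gamma|\le C|\Lambda|$. We obtain

$$S=S_*-\frac{i\gamma\gamma^T}{\Lambda}+O(\xi),\qquad\nabla\Phi_i=\frac{\sqrt{2k}\,\gamma_i}{\Lambda}\,\nabla\Xi_2(E_*)u+O(\xi).\tag{44}$$

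Both leading terms are bounded, by (43). Substitution in (11) gives (17) with

$$q_j=\frac{2}{\Gamma_1}\,Q_j[\nabla\Xi_2(E_*)u].$$

These numbers sum to at most one. Theorem 1(c) and (29) give $\sum_jQ_j[\nabla\Phi_i]=\|\nabla\Phi_i\|^2$, and therefore

$$\Big(1-\sum_jq_j\Big)\frac{|\gamma_i|^2\Gamma_1}{|\Lambda|^2}=O(\xi).$$

Any deficit may thus be distributed equally among the $q_j$ without changing (17). Under a reflection symmetry, $u$ and $\nabla\Xi_2u$ have definite parity, so $q_1=q_2$. ∎

### 5.6 The loop

In each parity sector, let $Y_\pm(E)$ be the sum over the two bonds of $f'(0)/f(0)$, where $f$ solves the static equation with that parity. The vertex condition gives

$$\bar S_\pm=\frac{ik-Y_\pm}{ik+Y_\pm}.$$

In the resonant sector,

$$Y=\frac{\hat r}{\hat E-E}+\frac r{E_L-E}+Y_{\rm reg},$$

where $Y_{\rm reg}$ is analytic and real for real $E$. Hence $S_*=-1$ in this sector. With $E_c=(r\hat E+\hat rE_L)/(r+\hat r)$, the resonance condition $Y=-ik$ becomes

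$$(r+\hat r)(z-E_c)=(i\sqrt z+Y_{\rm reg})(\hat E-z)(E_L-z).$$

It follows that $z-E_c=O((\hat E-E_L)^2)$. Replacing $z$ by $E_c$ on the right and taking the imaginary part gives (19).

Since $q_1=q_2=1/2$, half of the incoherent flux is transmitted, up to $O(\xi)$. In terms of the eigenvalues $S_\pm$ of the coherent matrix,

$$T_{21}=\tfrac12\big(1+|S_{21}|^2-|S_{11}|^2\big)+O(\xi)=\tfrac12\big(1-\operatorname{Re}S_+S_-^*\big)+O(\xi).$$

By (44), the two eigenvalues are $e^{i\varphi}+O(\xi)$ and $-1-i\omega\Gamma_0/\Lambda+O(\xi)$, with $|\omega|=1$.

If $\Gamma_0>0$, the derivation of (44) also applies with $\Sigma=0$ and $\Lambda=E-z$. Unitarity of $\bar S$ at $E=E_0\pm\Gamma_0/2$ then gives $|1+\omega(1\pm i)|=1+O(\xi)$, so $\omega=-1+O(\xi)$. This proves (20).

For $\alpha_*=0$, the solutions of the opposite parity are $\cos k_*x$. Thus $Y=0$ in that sector and $\varphi=0$, which gives (21).

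In the last example, $\hat E=k_*^2+\alpha/\hat L$, and $r=\hat r=4k_*^2/\hat L$ at $p_*$. With $s=x/\hat L$,

$$u^2=\frac{\sin^2m\pi s}{\hat L},\qquad\int M_y(x)^2\rho(y)\,dy=\frac13-s+s^2 .$$

Equations (19) and (18) now give (22).

## 6. Conclusions

The mean transmission through a graph with a randomly moving delta potential is given at every coupling and correlation time by the series (11). It conserves flux, and every truncation has the two-sided bound (12). The approximation of [7] corresponds to the second Born order of its fast-noise limit.

For weak or fast noise, a topological resonance acquires an additional width of order $\alpha^2/D$. Equation (17) describes it however small its natural width is. For the symmetric loop, (20) gives the entire crossover from a sharp resonance to its disappearance.

Two quantities remain without a closed form. Without reflection symmetry, the branching ratios $q_j$ are given only through the series (10). For very slow noise Theorem 1 still holds, but the errors in Theorem 3 are not uniform as $D\to0$, and we have not derived an explicit line shape there.

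## References

[1] T. Kottos and U. Smilansky, Phys. Rev. Lett. **85**, 968 (2000).

[2] G. Berkolaiko and P. Kuchment, *Introduction to Quantum Graphs*, AMS (2013).

[3] S. Gnutzmann, H. Schanz and U. Smilansky, Phys. Rev. Lett. **110**, 094101 (2013).

[4] D. Waltner and U. Smilansky, Acta Phys. Pol. A **124**, 1087 (2013).

[5] M. Lee and M. Zworski, J. Math. Phys. **57**, 092101 (2016).

[6] M. Ławniczak, J. Lipovský, M. Białous and L. Sirko, arXiv:2108.05584.

[7] D. Waltner and U. Smilansky, *Transmission through a noisy network*, arXiv:1404.2786.

[8] U. Smilansky and G. Sofer, arXiv:2210.14652.

[9] A. D. Stone and P. A. Lee, Phys. Rev. Lett. **54**, 1196 (1985); M. Büttiker, IBM J. Res. Dev. **32**, 63 (1988).

[10] S. Gurvitz, A. Aharony and O. Entin-Wohlman, arXiv:1603.00627.

[11] T. Ramos and J. J. García-Ripoll, arXiv:1806.08402.

[12] C.-A. Pillet, Commun. Math. Phys. **102**, 237 (1985); **105**, 259 (1986).

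[13] S. E. Cheremshantsev, Theor. Math. Phys. **56**, 716 (1983); Math. USSR Sb. **65**, 531 (1990).

[14] M. Beceanu and A. Soffer, arXiv:1111.4584.

[15] R. Kubo, J. Math. Phys. **4**, 174 (1963).

[16] A. Yu. Veretennikov and N. V. Krylov, Math. USSR Sb. **29**, 239 (1976); S. V. Lototsky and B. L. Rozovskii, arXiv:math/0504559.

[17] H. Feshbach, Ann. Phys. **5**, 357 (1958). For Markov potentials see Y. Kang and J. Schenker, arXiv:0808.2784.

[18] V. Enss, Commun. Math. Phys. **61**, 285 (1978).

[19] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, de Gruyter (1994).

[20] R. C. Bourret, Nuovo Cimento **26**, 1 (1962).

[21] K. Itô, J. Math. Soc. Japan **3**, 157 (1951).
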